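# A Short Proof of Optimal Wheeler Language Recognition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Cenzato, Kim, Kodric, Policriti and Prezza showed how to decide in $O(mp+m\log n)$ time whether a DFA with $n$ states and $m$ transitions accepts a Wheeler language, where $p$ is the co-lex width of the minimal DFA. We give a short proof from the definitions. The only nontrivial result we import is DFA minimization. The algorithm sorts one finite word per transition and runs one depth-first search. We also shorten the proof of the matching conditional lower bound.

## 1. Introduction

### Definitions and statement

DFAs may be partial. We write $s$ for the initial state and $ug$ for the state reached from $u$ by reading the word $g$. We use the word RAM, with the usual conventions that $n\le m+1$ and that the alphabet is $\{1,\dots,\sigma\}$ with $\sigma\le m$.

The *co-lex order* $\prec$ on words is defined by three rules, where $a,b$ are letters:

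- (O1) the empty word $\varepsilon$ is least;
- (O2) $xa\prec yb$ if $a<b$;
- (O3) $xa\prec ya$ if $x\prec y$.

A DFA is *Wheeler* [2] if its states can be totally ordered so that, whenever the transitions exist:

- (W1) $s$ is least;
- (W2) $ua<vb$ if $a<b$;
- (W3) $ua\le va$ if $u<v$.

A language is *Wheeler* if some Wheeler DFA accepts it. (Wheeler NFAs define the same class [4].)

A DFA is *trim* if every state is reachable and can reach a final state. Minimal DFAs are taken to be trim. We set aside the empty language, which is Wheeler.

Let $I_u$ be the set of words leading from $s$ to $u$. Two distinct states $u,v$ *cross* if neither of $I_u,I_v$ lies entirely before the other in co-lex order. The *co-lex width* of a DFA is the largest size of a set of pairwise crossing states.

**Theorem 1** ([1, Theorem 1]). *Given a DFA with $n$ states and $m$ transitions, one can decide deterministically whether its language is Wheeler in time $O(mp+m\log n)\subseteq O(mn)$, where $p\le n$ is the co-lex width of the equivalent minimal DFA.*

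### Previous work

Alanko, D'Agostino, Policriti and Prezza [4] gave the first polynomial algorithm, which by the analysis in [1] takes $O(n^{13}+m\log n)$ time. Theorem 1 is the best known bound. Its proof in [1] reduces the problem to finding a cycle in a pruned square of the minimal DFA. Besides minimization, that proof uses:

1. the characterization of Wheeler languages by monotone sequences, or "entangled" states [4], followed by an argument that entanglement passes to predecessors;
2. the theory of the possibly infinite strings $\inf I_u$ and $\sup I_u$ [5];
3. an $O(m\log n)$ algorithm that computes and sorts these strings [6], based on ordered Paige–Tarjan refinement with pruning and run on two auxiliary automata;
4. a Turán-type theorem for interval graphs [7].

I know of no simpler proof in later work. The extension to higher widths [8] again uses entanglement, infima and suprema. The paper [9] quotes the cycle criterion from [1], and [10] calls the algorithm of [1] for recognition.

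### What is new

The bound is that of [1]. The contribution is a proof that needs none of items 1–4. It rests on three points.

- All crossing pairs are generated from one sorted list of at most $m+1$ finite words (Lemma 1). This replaces items 2 and 3.
- If no crossing pair lies on a cycle, a finite Wheeler DFA is obtained directly by grouping words with a long common suffix (Lemmas 2 and 3). This replaces item 1.
- The factor $p$ comes from one observation: a word lies in the range of at most $p$ states (Lemma 4). This replaces item 4.

Several ingredients are known, and we reprove them. Lemma 2 is a form of the Wheeler Myhill–Nerode theorem [3, 4]. The statement of Lemma 3 is the criterion of [1] as phrased in [9], and its pumping half follows [1, 4]. Lemma 1 adapts an idea of Cotumaccio and Prezza [11], who compute the co-lex order of a DFA in $O(m^2)$ time by sorting a spanning tree and propagating violations. Propagation through pairs of states also appears in [9], at cost $O(mn)$.

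The one imported result is Hopcroft's algorithm in its form for partial DFAs [12]: *the minimal DFA can be computed in $O(m\log n)$ time, and it has at most $n$ states and $m$ transitions.*

## 2. The algorithm

Fix a trim DFA with at most $n$ states and $m$ transitions, accepting $L$. Let $P$ be the set of words it can read, that is, the prefixes of words of $L$. For $x\in P$, let $q(x)$ be the state reached by $x$.

We use three elementary facts. Throughout, "between" allows equality. The first two facts follow from (O1)–(O3) by induction on $|g|$.

- **(F1)** $x\prec y$ if and only if $xg\prec yg$.
- **(F2)** Every word between $xg$ and $zg$ has the form $yg$, with $y$ between $x$ and $z$.

A *witness* for distinct states $u,v$ is a triple $x\prec y\prec z$ in which $x$ and $z$ reach one of the two states and $y$ reaches the other.

- **(F3)** If $x,x'\in I_u$ and $y,y'\in I_v$ satisfy $x\prec y$ and $y'\prec x'$, then three of these words form a witness.

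Indeed, either $x\prec y\prec x'$ or $y'\prec x'\prec y$. So two states cross exactly when they have a witness.

The *pair graph* $G$ has as vertices the ordered pairs of distinct states. It has an arc $(u,v)\to(ua,va)$ labelled $a$ whenever $ua$ and $va$ are defined and distinct. Loops count as cycles. By determinism, a word $g$ labels a walk from $(u,v)$ exactly when $ug$ and $vg$ are defined and distinct.

Choose a spanning tree of the DFA directed away from $s$, and let $r_u$ be the label of the tree path to $u$. Put
$$W=\{\varepsilon\}\cup\{r_ua : ua\text{ is defined}\}.$$
This set has at most $m+1$ words, is closed under prefixes, and contains every $r_u$.

> **Algorithm.**
> 1. Minimize the DFA.
> 2. Sort $W$ in co-lex order.
> 3. For each state $u$, scan the sorted list from the first word reaching $u$ to the last. For each scanned word that reaches a state $v\ne u$, declare $(u,v)$ and $(v,u)$ to be *seeds*.
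> 4. Run a depth-first search of $G$ from the seeds, generating arcs as needed. Answer "Wheeler" if and only if it finds no cycle.

The seeds are exactly the pairs that have a witness inside $W$.

**Example.** The minimal DFA for $ac^*\cup bc^*f$ has states $u=q(a)$ and $v=q(b)$, each with a $c$-loop. The sorted list is $\varepsilon,a,b,ac,bc,bf$. The witness $a\prec b\prec ac$ makes $(u,v)$ a seed, and this pair has a loop, so the language is not Wheeler. For $ac^*\cup dc^*f$ the list is $\varepsilon,a,ac,dc,d,df$. There are no seeds, so this language is Wheeler.

## 3. Correctness

**Lemma 1.** *A pair is reachable in $G$ from a seed if and only if it crosses.*

*Proof.* Seeds cross. If $(u,v)\to(ua,va)$ is an arc, appending $a$ to a witness for $(u,v)$ gives a witness for $(ua,va)$. So every reachable pair crosses.

Conversely, if $u,v$ cross, then some $x\in I_u$ and $y\in I_v$ are ordered oppositely to $r_u,r_v$. We show by induction on $|x|$ that any pair of distinct states with such words $x,y$ is reachable from a seed.

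Define $\bar\varepsilon=\varepsilon$, and $\overline{wa}=r_{q(w)}a$ for $wa\in P$. Thus $\bar x$ lies in $W$, reaches the same state as $x$, and has the same last letter, if any.

If $\bar x,\bar y$ are ordered as $x,y$ are, then they are ordered oppositely to $r_u,r_v$. The four words $\bar x,\bar y,r_u,r_v$ lie in $W$, so $(u,v)$ is a seed by (F3).

Otherwise, (O1) and (O2) force $x=x'a$ and $y=y'a$ for a common letter $a$. The states $u'=q(x')$ and $v'=q(y')$ are distinct because $u\neq v$, and $(u',v')\to(u,v)$ is an arc. Cancelling $a$ from $x,y,\bar x,\bar y$ shows that $x',y'$ are ordered oppositely to $r_{u'},r_{v'}$. By induction $(u',v')$ is reachable, and hence so is $(u,v)$. ∎

A *run* is a maximal interval of $(P,\prec)$ whose words all reach the same state and end in the same letter. The set $\{\varepsilon\}$ is a run by itself. The runs partition $P$. As usual, two states are *equivalent* if the same words are accepted from both.

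**Lemma 2.**

*(a) If there are finitely many runs, then $L$ is Wheeler.*

*(b) Suppose $x,y\in P$ reach inequivalent states, a word $g$ fixes both states, and $y$ lies between $x$ and $xg$. Then $L$ is not Wheeler.*

*Proof.* (a) Write $[x]$ for the run of $x$. Suppose $[x]=[z]$ and $xa\in P$, so that also $za\in P$. By (F2), a word of $P$ between $xa$ and $za$ is $ya$ with $y\in[x]$, so it reaches $q(xa)$. Hence $[xa]=[za]$.

The transitions $[x]\xrightarrow{a}[xa]$ therefore define a DFA on the runs. With initial state $[\varepsilon]$, and with the runs contained in $L$ as final states, it accepts $L$. Order the runs as they occur in $P$. Then (W1)–(W3) follow from (O1)–(O3) respectively.

(b) Suppose a Wheeler DFA accepts $L$, and let $h(w)$ be its state after reading $w\in P$. Then $w\preceq w'$ implies $h(w)\le h(w')$. This follows from (W1) if $w$ is empty, from (W2) if the last letters differ, and from (W3) and induction on $|w|$ if they agree.

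By (F1), the sequence $x,\ y,\ xg,\ yg,\ xg^2,\ yg^2,\dots$ is monotone. So $h$ is eventually constant on it, and $h(xg^i)=h(yg^i)$ for some $i$. These two words then have the same continuations into $L$. But in our DFA they reach the inequivalent states $q(x)$ and $q(y)$, a contradiction. ∎

**Lemma 3.** *If no crossing pair lies on a cycle of $G$, then $L$ is Wheeler. If the DFA is minimal, the converse holds too.*

*Proof.* Suppose no crossing pair lies on a cycle. By Lemma 1, a walk from a crossing pair visits only crossing pairs. It therefore repeats no vertex and has fewer than $k=n^2$ arcs.

We claim that if $|g|=k$ and $ug$ is defined, then the set $I_ug$ lies in a single run. Let $x,z\in I_u$. By (F2), a word of $P$ between $xg$ and $zg$ is $yg$, with $y\in P$ between $x$ and $z$. If $q(yg)\ne ug$, then $(u,q(y))$ is a crossing pair from which $g$ labels a walk of $k$ arcs. This is impossible, which proves the claim.

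There are finitely many sets $I_ug$ with $|g|=k$, and they contain every word of $P$ of length at least $k$. So there are finitely many runs, and Lemma 2(a) applies.

Conversely, suppose the DFA is minimal and a nonempty word $g$ labels a cycle at a crossing pair with witness $x\prec y\prec z$. Replacing $g$ by a power, assume $|g|>|y|$. By (F2), $y$ is not between $xg$ and $zg$. Since $xg\prec zg$, we get
$$x\prec y\prec xg\qquad\text{or}\qquad zg\prec y\prec z.$$
Distinct states of a minimal DFA are inequivalent, so Lemma 2(b) applies to $x,y$ or to $z,y$. ∎

Depth-first search finds a cycle exactly when one is reachable from a seed. By Lemma 1, this happens exactly when a crossing pair lies on a cycle. By Lemma 3, the algorithm is correct.

## 4. Running time

Say that a state $u$ *covers* a word $y$ if $x\preceq y\preceq z$ for some $x,z\in I_u$. Let $\deg u$ be the number of transitions leaving $u$.

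**Lemma 4.** *In a trim DFA of co-lex width $p$, every word is covered by at most $p$ states. Moreover,*
$$\sum_{(u,v)\text{ crossing}}\bigl(1+\min(\deg u,\deg v)\bigr)\le 2p(n+m).$$

*Proof.* If two distinct states cover the same word, then neither of their sets lies entirely before the other, so they cross. This gives the first claim.

Fix one witness for each crossing pair. For each state $v$ in a crossing pair, let $y_v$ be the least of these finitely many words that reaches $v$.

Suppose $u,v$ cross and $y_u\prec y_v$. Their witness contains words $y\prec z$ with $y\in I_v$ and $z\in I_u$. Then $y_u\prec y_v\preceq y\prec z$, so $u$ covers $y_v$. Charge the terms for $(u,v)$ and $(v,u)$ to $v$. By the first claim, $v$ is charged at most $2p$ terms, each at most $1+\deg v$. Now sum over $v$. ∎

**Step 1** takes $O(m\log n)$ time.

**Step 2** uses prefix doubling [13]. Store each $w\in W$ as its last letter, its state $q(w)$, and a pointer $\pi(w)$ to the word obtained by deleting that letter. Set $\pi(\varepsilon)=\varepsilon$, and regard all words as padded on the left with a new least letter $0$.

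The last $2t$ letters of $w$ are the last $t$ letters of $\pi^t(w)$ followed by the last $t$ letters of $w$. So, given $\pi^t$ and the ranks of the words by their last $t$ letters, one radix sort of pairs gives the ranks for $2t$ in $O(m)$ time. We also compute $\pi^{2t}=\pi^t\circ\pi^t$. Words of $W$ have length at most $n$, so $\lceil\log_2 n\rceil$ rounds suffice after sorting by the last letter.

**Step 3** scans a word only for states that cover it. By Lemma 4 it takes $O(mp)$ time, counting repeated seeds.

**Step 4** visits only crossing pairs, by Lemma 1. To list the arcs leaving $(u,v)$, go through the transitions of the state of smaller degree and look up each letter at the other state, as in [14]. By Lemma 4, the search makes $O(mp)$ operations.

These operations use two arrays: the transitions, indexed by (state, letter), and the search marks, indexed by pairs of states. By a textbook device [15, Exercise 2.12], neither array needs initialization. Keep the written (index, value) records on a stack, let each written cell point to its record, and treat a cell as empty unless it points to a record bearing its own index. Each access then takes worst-case constant time.

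The total time is $O(mp+m\log n)$. **This proves Theorem 1.** ∎

**Remarks.**

1. The algorithm does not need to know $p$.
2. Theorem 1 concerns time only. The two arrays span $O(n^2+n\sigma)$ addresses, of which $O(mp)$ are touched. Hash tables give $O(mp)$ space with the same time bound in expectation.
3. The nodes of a tree with $t$ nodes and integer labels bounded by $O(t)$ can be sorted by their upward label strings in $O(t)$ time [16, Theorem 2]. Using this in Step 2 gives time $O(mp)$, with no logarithmic term, when the input is already minimal.

## 5. The lower bound

The companion lower bound of [1] also follows quickly from Lemmas 2 and 3. This section is not needed for Theorem 1.

In the Orthogonal Vectors problem (OV), we are given two sets $A$ and $B=\{b_1,\dots,b_N\}$ of $N$ vectors in $\{0,1\}^d$. We must decide whether some vector of $A$ is orthogonal to some vector of $B$.

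**Theorem 2** ([1, Theorem 2]). *If Wheeler languages can be recognized from binary DFAs in time $O(m^{2-\eta})$, where $0<\eta\le1$, then OV with $d=\Omega(\log N)$ can be solved in time $O(N^{2-\eta}\operatorname{poly}(d))$.*

Such an algorithm would refute the Strong Exponential Time Hypothesis [18]. As in [1], which adapts [17], we encode vectors by cycles carrying identifiers and a marker. Our DFA need not be minimal. We need neither the ordering gadgets nor the in-tree of [1], and no separate alphabet reduction.

*Proof.* Let $\ell=\lceil\log_2(N+1)\rceil$, and let $\langle j\rangle$ be the $\ell$-bit representation of $j$. Let $\#$ denote the binary word $0\,1^{d+\ell+1}\,0$. Define sets of *blocks*, all of the same length, by
$$C_0=A\,\{0,1\}^\ell\,\#,\qquad C_j=\{w\in\{0,1\}^d: w\perp b_j\}\,\langle j\rangle\,\#\quad(1\le j\le N),$$
and put
$$L=\bigcup_{j=0}^N\ \langle j\rangle\,\#\,C_j^*.$$

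To build a trim DFA for $L$, take the trie of the words $\langle j\rangle\#$, with its leaves $t_0,\dots,t_N$ as the final states. At each $t_j$ attach a component that reads a block of $C_j$ and returns to $t_j$. For $j\ge1$, this is a closed path with one or two parallel transitions at each step. For $j=0$, it is the trie of $A$ with its leaves merged, followed by such a path back to $t_0$. The size and construction time are $O(N(d+\ell))=O(Nd)$.

It remains to show that $L$ is not Wheeler exactly when there is an orthogonal pair.

Suppose $\alpha\in A$ is orthogonal to $b_j$. Put $x=\langle0\rangle\#$, $y=\langle j\rangle\#$ and $g=\alpha y$. The words $x,y$ reach $t_0,t_j$. These states are inequivalent because $\alpha x\in C_0\setminus C_j$, and $g\in C_0\cap C_j$ fixes both. Also $x\prec y\prec xg$, since $\langle 0\rangle=0^\ell$ and $y$ is a proper suffix of $xg$. By Lemma 2(b), $L$ is not Wheeler.

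Suppose there is no orthogonal pair. Then $C_0,\dots,C_N$ are pairwise disjoint. A cycle of $G$ would give two equally labelled closed walks, each inside an attached component. The first passes through some $t_i$, so start the cycle at a vertex $(t_i,v)$. Its label $g$ lies in $C_i^+$ and ends in $\#$.

Inside a component, $1^{d+\ell+1}$ can be read only within the marker that ends a block. Hence $v=t_j$ for some $j$, and $j\ne i$ because $v\neq t_i$. Then $g\in C_i^+\cap C_j^+$, which is impossible for disjoint sets of blocks of equal length. So $G$ is acyclic, and $L$ is Wheeler by Lemma 3. ∎
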